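\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\title{The Yuan--Zhang conjecture for trees in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yuan and Zhang conjectured that a bipartite graph with parts of sizes $p,q\geq 2r$ and more than $(r-1)(p+q-2r+2)$ edges contains every tree with $r$ vertices in each color class. This is known to fail for some small $p$ and $q$. We prove it whenever $p,q\geq 2r-2$ and $p+q\geq r^2$, and we show that neither bound can be lowered. We also determine, for every tree other than a star and all large $p$ and $q$, the extremal number and the extremal graph when the sides of the embedding are prescribed.
\end{abstract}

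\section{Introduction}

All graphs here are finite and simple. We write $|G|$, $e(G)$ and $\delta(G)$ for the number of vertices, the number of edges and the minimum degree of $G$. The degree of a vertex $v$ is $d(v)$, and $N(U)$ is the set of vertices having a neighbor in $U$. A bipartite graph with a fixed bipartition $(X,Y)$ is written $G[X,Y]$, and $K_{s,t}$ always has $s$ vertices in $X$ and $t$ vertices in $Y$. A tree is \textit{balanced} if its two color classes have the same size. Other terminology is as in \cite{bm}.

The Erd\H{o}s--S\'os conjecture, proved in 2026 (see \cite{ln} for an account), says that average degree greater than $m-2$ forces every tree of order $m$. For bipartite host graphs, the case of paths was settled long ago.

\begin{theorem}[Gy\'arf\'as, Rousseau and Schelp \cite{grs}]
Let $r\geq 2$ and $p,q\geq 2r-2$. A bipartite graph with parts of sizes $p$ and $q$ and no path of order $2r$ has at most $(r-1)(p+q-2r+2)$ edges.
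\end{theorem}

Equality holds for the disjoint union $K_{p-r+1,r-1}\cup K_{r-1,q-r+1}$, which contains no balanced tree of order $2r$ at all. As a bipartite form of the Erd\H{o}s--S\'os conjecture, Yuan and Zhang proposed that the same bound holds for all these trees.

\begin{conj}[Yuan and Zhang \cite{yz}]\label{conj-yz}
Let $r\geq3$ and $p,q\geq 2r$. Every bipartite graph with parts of sizes $p$ and $q$ and more than $(r-1)(p+q-2r+2)$ edges contains every balanced tree of order $2r$.
\end{conj}

Yuan and Zhang \cite{yz} proved the case $r=3$. Caro, Patk\'os and Tuza \cite{cpt} obtained the balanced double star when $p,q\geq 4r^3$. On the other hand, Liu and Ning \cite{ln} recently gave a counterexample with $r=5$ and $p=q=10$, so some further condition on $p$ and $q$ is needed. They also asked for a complete bipartite analogue of the Erd\H{o}s--S\'os statement.

In this paper we prove the conclusion of Conjecture \ref{conj-yz} for all balanced trees whenever
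\[
p,q\geq 2r-2\quad\mbox{and}\quad p+q\geq r^2
\]
(Theorem \ref{thm-balanced}). Both bounds are best possible for every $r\geq 3$ (Proposition \ref{prop-sharp}). Thus the conjecture has only finitely many exceptional pairs $(p,q)$ for each $r$. For the double star, we also replace the bound $4r^3$ by the optimal bound $3r-4$. We do not determine the extremal number of a general balanced tree when $p+q<r^2$.

The method also applies to unbalanced trees, once each color class is assigned to a side of the host graph. In that setting, Theorem \ref{thm-sides} gives the exact extremal number and the unique extremal graph for every tree other than a star, provided that both parts are large.

We now fix the notation for trees. Throughout, $T$ is a tree with color classes $A$ and $B$, where
\[
|A|=a+1,\qquad |B|=b+1,\qquad a,b\geq1.
\]
An \textit{embedding} of a subtree of $T$ in $G[X,Y]$ is an injective map that preserves edges, sends vertices of $A$ into $X$, and sends vertices of $B$ into $Y$. The path of $T$ between $u$ and $v$ is denoted by $uTv$. A vertex of $T$ is \textit{full} if it is adjacent to every vertex of the other class. A \textit{double star} is a tree with exactly two vertices that are not leaves. Note that these two vertices are both full.

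\section{Preliminaries}

Let $G[X,Y]$ be a bipartite graph. A vertex of $X$ is \textit{heavy} if its degree is greater than $b$, and \textit{poor} if its degree is less than $b$. For a vertex of $Y$ we use the same words with $a$ in place of $b$.

The first lemma describes one step of the greedy embedding. We use it by saving for the end those vertices whose embedded neighbors have room to spare. This is a standard device; see Hasunuma and Ono \cite{ho} and Hong and Liu \cite{hl}.

\begin{lemma}\label{lem-greedy}
Suppose that $G$ has no poor vertex. Let $\phi$ be an embedding of a subtree $T'$ of $T$ in $G$, and let $wz\in E(T)$ with $w\in V(T')$ and $z\notin V(T')$. Then $\phi$ extends to $z$ if one of the following holds.

(a) Some other vertex in the class of $z$ lies outside $T'$.

(b) $\phi(w)$ is heavy.

(c) $\phi(w)$ is not adjacent to the image of some vertex of $T'$ in the class of $z$.
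\end{lemma}

\begin{proof}
By symmetry, assume that $z\in A$. At most $a$ vertices of $X$ are used by $\phi$. In case (b), $\phi(w)$ has at least $a+1$ neighbors. In cases (a) and (c), it has at least $a$ neighbors and at most $a-1$ of them are used. So $\phi(w)$ has an unused neighbor in every case.
\end{proof}

Define the \textit{deficiency} of $G[X,Y]$ by
\[
\xi(G)=b|X|+a|Y|-e(G).
\]
Deleting a vertex that is not heavy does not increase the deficiency, and deleting a poor vertex decreases it by at least one. Our edge bounds will all take the form $\xi(G)\geq 2ab$. Half of this is easy.

\begin{lemma}\label{lem-half}
If $T$ has no embedding in $G[X,Y]$, $|X|\geq a$ and $|Y|\geq b$, then $\xi(G)\geq ab$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. If $|X|=a$, then $e(G)\leq a|Y|$ and so $\xi(G)\geq ab$. The case $|Y|=b$ is symmetric. Otherwise, by Lemma \ref{lem-greedy}(b), some vertex of $G$ is not heavy. Delete it and apply the induction hypothesis.
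\end{proof}

The \textit{core} of $G$ is the subgraph $H$, possibly empty, that remains when poor vertices are deleted one at a time for as long as possible. If $H_1,\ldots,H_k$ are the components of $H$, then
\begin{equation}\label{eq-core}
\xi(G)\geq |G|-|H|+\sum_{i=1}^k\xi(H_i).
\end{equation}
Each $H_i$ has at least $a$ vertices in $X$ and at least $b$ vertices in $Y$. Hence, if $T$ has no embedding in $G$, then $\xi(H_i)\geq ab$ for each $i$ by Lemma \ref{lem-half}.

To apply Lemma \ref{lem-greedy}(c) to both classes at once, we shall map a path of $T$ onto a path whose ends are not adjacent. The next two lemmas supply these paths. The first is in the spirit of the work of Dirac and Thomassen \cite{dt} on graphs whose paths close up into cycles.

\begin{lemma}\label{lem-path}
Let $t\geq2$, and let $H$ be a connected bipartite graph with $\delta(H)\geq t$. If $H$ is not complete bipartite, then it has a path of order $2t$ whose ends are not adjacent.
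\end{lemma}

\begin{proof}
Suppose that the ends of every path of order $2t$ are adjacent. Since $\delta(H)\geq t$, every path of smaller order can be extended. Hence every path of order at most $2t$ lies on a cycle of length $2t$.

Let $C=c_0c_1\cdots c_{2t-1}c_0$ be any such cycle, with indices taken modulo $2t$. If $w\notin V(C)$ is adjacent to $c_h$, then $wc_hc_{h-1}\cdots c_{h+2}$ is a path of order $2t$, and so $w$ is adjacent to $c_{h+2}$. Repeating this gives the following property.
\begin{quote}
$(*)$ A vertex outside a cycle of length $2t$ that has a neighbor on the cycle is adjacent to all vertices of the cycle on the opposite side.
\end{quote}

As $H$ is connected and not complete bipartite, two of its vertices are at distance three. A shortest path between them lies on a cycle $C$ of length $2t$. Label $C$ so that these two vertices are $c_0$ and $c_3$. Then $c_0$ has at most $t-1$ neighbors on $C$, so it has a neighbor $w\notin V(C)$. By $(*)$, $w$ is adjacent to $c_2$ and $c_4$. Replacing $c_3$ by $w$ gives another cycle of length $2t$. Applying $(*)$ to this cycle and the vertex $c_3$, we see that $c_3$ is adjacent to $c_0$, a contradiction.
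\end{proof}

\begin{lemma}\label{lem-tree}
Suppose that $T$ has no full vertex. Then, possibly after exchanging the names of $A$ and $B$, there are nonadjacent vertices $u\in A$ and $v\in B$ such that

(a) $u$ is adjacent to a leaf $u'$, and

(b) $v$ has a neighbor $v'\notin V(uTv)$ such that every neighbor of $v'$ other than $v$ is a leaf.
\end{lemma}

\begin{proof}
First suppose that both classes contain leaves. Let $U\subseteq A$ and $V\subseteq B$ be the sets of vertices adjacent to a leaf. If some $u\in U$ and $v\in V$ are not adjacent, take for $u'$ and $v'$ leaves adjacent to them. Otherwise $|U|=1$ or $|V|=1$, because $T$ has no $4$-cycle. Say $U=\{u\}$. Then every leaf, and hence every vertex of $T$, is within distance two of $u$. So $u$ is full, a contradiction.

Now suppose that all leaves lie in one class, say $B$. A longest path of $T$ has even length. If this length is at most four, then the middle vertex of the path is within distance two of every vertex, and so is full. Thus the length is at least six. Writing the path as $u'u\cdots vv'v''$, we obtain the required vertices.
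\end{proof}

\section{Trees with prescribed sides}

We first describe the possible components of the core of a graph in which $T$ has no embedding. A non-bipartite result of this type, for trees one vertex beyond the reach of the greedy embedding, is due to Guo and Volkmann \cite{gv}.

\begin{lemma}\label{lem-main}
Suppose that $T$ is not a double star. Let $H[X,Y]$ be a connected graph without poor vertices in which $T$ has no embedding. Then one of the following holds.

(a) $H$ is complete bipartite, and $|X|=a$ or $|Y|=b$.

(b) $A$ contains a full vertex, and every vertex of $X$ has degree $b$.

(c) $B$ contains a full vertex, and every vertex of $Y$ has degree $a$.

\noindent More precisely, if $H$ is not complete bipartite, then $T$ has a full vertex, (b) holds if $A$ contains one, and (c) holds if $B$ contains one.
\end{lemma}

\begin{proof}
We have $|X|\geq a$ and $|Y|\geq b$. If $H$ is complete bipartite, then these inequalities are not both strict, and (a) holds. So assume that $H$ is not complete bipartite.

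\medskip
\noindent\textbf{Claim 1.} $T$ has a full vertex.

Suppose not. By symmetry, we may take $u\in A$, $v\in B$, $u'$ and $v'$ as in Lemma \ref{lem-tree}. The path $uTv$ has $t$ vertices in each class for some $t\geq2$. It misses $v'\in A$ and $u'\in B$, so $t\leq\min\{a,b\}\leq\delta(H)$. By Lemma \ref{lem-path}, there is an embedding $\phi$ of $uTv$ such that $\phi(u)$ and $\phi(v)$ are not adjacent.

Let $L$ be the set of neighbors of $v'$ other than $v$. By Lemma \ref{lem-greedy}(a), $\phi$ extends to the subtree $T-(L\cup\{u',v'\})$. Since $\phi(v)$ is not adjacent to $\phi(u)$, Lemma \ref{lem-greedy}(c) lets us add $v'$. We next add the vertices of $L$ by Lemma \ref{lem-greedy}(a), as $u'$ is still not embedded. Finally we add $u'$ by Lemma \ref{lem-greedy}(c), using the same nonadjacent pair. This embeds $T$, a contradiction. Claim 1 is proved.

\medskip
By symmetry, it remains to prove (b) when some $c\in A$ is full. In this case every vertex of $A\setminus\{c\}$ is a leaf. As $T$ is not a double star, two distinct vertices $v_1,v_2\in B$ are adjacent to leaves.

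\medskip
\noindent\textbf{Claim 2.} If $x\in X$ is heavy, then $|N(N(x))|=a$.

Suppose that $|N(N(x))|>a$, and fix $y\in N(x)$. Map $c$ to $x$ and $v_1$ to $y$. If $y$ is not heavy, then there are $y'\in N(x)$ and $x'\in N(y')\setminus N(y)$. In that case, also map $v_2$ to $y'$ and a leaf adjacent to $v_2$ to $x'$.

Since $x$ is heavy, the rest of $B$ can be mapped to neighbors of $x$. By Lemma \ref{lem-greedy}(a), we can then embed all of $A$ except for one leaf adjacent to $v_1$. This last leaf can be added by Lemma \ref{lem-greedy}(b) if $y$ is heavy, and by Lemma \ref{lem-greedy}(c) otherwise. This contradiction proves Claim 2.

\medskip
Suppose now that some $x\in X$ is heavy, and put $S=N(N(x))$. By Claim 2, $|S|=a$, so every vertex of $N(x)$ has neighborhood exactly $S$. Hence every $s\in S$ is heavy and satisfies $S\subseteq N(N(s))$. Claim 2 gives $N(N(s))=S$. Thus every vertex of $N(S)$ has neighborhood exactly $S$. Since $H$ is connected, it is complete bipartite, a contradiction. So no vertex of $X$ is heavy, and (b) holds.
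\end{proof}

Double stars are handled by a direct count.

\begin{lemma}\label{lem-double}
Suppose that $T$ is a double star with no embedding in $G[X,Y]$, where $|X|=p$ and $|Y|=q$. Let $i$ and $j$ be the numbers of heavy vertices in $X$ and in $Y$, and put $\alpha=a-i$ and $\beta=b-j$. Then
\begin{equation}\label{eq-double}
\xi(G)-2ab\geq\beta(p-2a)-\alpha j\quad\mbox{and}\quad \xi(G)-2ab\geq\alpha(q-2b)-\beta i.
\end{equation}
Moreover, if $\alpha\leq0$ and $\beta\leq0$, then $\xi(G)\geq2ab$, with equality only if $G=K_{p-a,b}\cup K_{a,q-b}$.
\end{lemma}

\begin{proof}
No edge of $G$ joins two heavy vertices, since such an edge would give an embedding of $T$. Let $f$ be the number of edges with no heavy end. Let $\sigma$ be the sum of $b-d(x)$ over the non-heavy vertices $x\in X$, and let $\tau$ be the sum of $a-d(y)$ over the non-heavy vertices $y\in Y$. The degrees of the non-heavy vertices add up to $e(G)+f$. Therefore
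\begin{equation}\label{eq-count}
\xi(G)=bi+aj+\sigma+\tau+f.
\end{equation}

A non-heavy vertex of $X$ has at most $j$ heavy neighbors. So $b(p-i)-\sigma\leq j(p-i)+f$, that is, $\sigma+f\geq\beta(p-i)$. Together with \eqref{eq-count}, this gives
\[
\xi(G)-2ab\geq-b\alpha-a\beta+\beta(p-a+\alpha)=\beta(p-2a)-\alpha j.
\]
The other inequality in \eqref{eq-double} is symmetric.

If $i\geq a$ and $j\geq b$, then \eqref{eq-count} gives $\xi(G)\geq 2ab$. Equality requires $i=a$, $j=b$ and $\sigma=\tau=f=0$. Then every non-heavy vertex is adjacent to exactly the heavy vertices of the other side, and $G=K_{p-a,b}\cup K_{a,q-b}$.
\end{proof}

These two lemmas solve the extremal problem when both parts are large.

\begin{theorem}\label{thm-sides}
Let $T$ be a tree with color classes $A$ and $B$ of sizes $a+1\geq2$ and $b+1\geq2$. Let $G[X,Y]$ be a bipartite graph with $|X|=p>a(b+1)$ and $|Y|=q>b(a+1)$. If $T$ has no embedding in $G$ that maps $A$ into $X$ and $B$ into $Y$, then
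\[
e(G)\leq bp+aq-2ab,
\]
with equality if and only if $G=K_{p-a,b}\cup K_{a,q-b}$.
\end{theorem}

\begin{proof}
The graph $K_{p-a,b}\cup K_{a,q-b}$ has deficiency $2ab$, and $T$ has no embedding in it. So it suffices to assume that $\xi(G)\leq2ab$ and to show that $G$ is this graph.

First let $T$ be a double star, and use the notation of Lemma \ref{lem-double}. If $\beta\geq1$, then $j\leq b-1$, and \eqref{eq-double} gives $p-2a\leq\alpha j\leq a(b-1)$, contrary to $p>a(b+1)$. So $\beta\leq0$, and similarly $\alpha\leq0$. The result follows from the last part of Lemma \ref{lem-double}.

Now suppose that $T$ is not a double star, and let $H$ be the core of $G$. If $H$ is empty, then \eqref{eq-core} gives $\xi(G)\geq p+q>2ab$, a contradiction. By Lemma \ref{lem-main}, in each component of $H$ either all vertices in $X$ have degree $b$ or all vertices in $Y$ have degree $a$. A component of the first kind with $m$ vertices in $Y$ has $m\geq b$ and deficiency $am$. In particular, it has deficiency $ab$ only if it is complete bipartite with $m=b$. The symmetric statements hold for the second kind.

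Suppose that $H$ is connected, say of the first kind. Then \eqref{eq-core} gives
\[
\xi(G)\geq am+q-m\geq ab+q-b>2ab,
\]
a contradiction. So $H$ has at least two components. By \eqref{eq-core} again, $G=H$, there are exactly two components, and each has deficiency $ab$. Each of them is therefore complete bipartite, with $b$ vertices in $Y$ or $a$ vertices in $X$. Since $q>2b$ and $p>2a$, they cannot both have $b$ vertices in $Y$, nor both have $a$ vertices in $X$. Hence $G=K_{p-a,b}\cup K_{a,q-b}$.
\end{proof}

\section{Balanced trees}

In this section $T$ is balanced of order $2r$, and we put $d=r-1=a=b$. The bound in Conjecture \ref{conj-yz} is $d(p+q-2d)$, and it is equivalent to $\xi(G)\geq2d^2$. Theorem \ref{thm-sides} already gives this bound, with a unique extremal graph, when $p,q>r(r-1)$. To reach the sharp range, we use the fact that either class of $T$ may now be mapped into $X$.

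\begin{theorem}\label{thm-balanced}
Let $r\geq3$, and let $T$ be a balanced tree of order $2r$. Let $G$ be a bipartite graph with parts of sizes $p,q\geq2r-2$ that contains no copy of $T$. Suppose that $p+q\geq r^2$, or that $T$ is a double star and $p,q\geq3r-4$. Then
\[
e(G)\leq(r-1)(p+q-2r+2).
\]
\end{theorem}

\begin{proof}
Write $G=G[X,Y]$ with $|X|=p$ and $|Y|=q$. Suppose, to the contrary, that $\xi(G)<2d^2$.

\medskip
\noindent\textbf{Claim 1.} $T$ is not a double star.

Suppose that it is, and use the notation of Lemma \ref{lem-double}. By symmetry we may assume that $\alpha\geq\beta$. The last part of that lemma then shows that $\alpha\geq1$. By \eqref{eq-double},
\[
\beta(p-2d)<\alpha j\quad\mbox{and}\quad 0\leq\alpha(q-2d)<\beta i.
\]
The second inequality gives $\beta\geq1$ and $i\geq1$, so $\alpha\leq d-1$ and $j\leq d-1$. Since $\beta\leq\alpha$, it also gives
\[
q-2d\leq i-1=d-\alpha-1.
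\]
In particular, $q\leq3d-2<3r-4$. The first inequality gives $p-2d\leq\alpha(d-1)-1$. Adding the two estimates, we obtain
\[
p+q-4d\leq(\alpha+1)(d-2)\leq d(d-2).
\]
So $p+q\leq d^2+2d<r^2$. Both alternatives in the hypothesis fail, a contradiction. Claim 1 is proved.

\medskip
By Claim 1, we have $p+q\geq r^2$, that is, $p+q-2d>d^2$. Let $H$ be the core of $G$.

\medskip
\noindent\textbf{Claim 2.} $H$ is complete bipartite, with one part of size $d$ and the other of size greater than $d$.

If $H$ is empty, then we can delete poor vertices one at a time until $2d$ vertices remain. These span at most $d^2$ edges, so they induce a graph of deficiency at least $d^2$. Hence $\xi(G)\geq p+q-2d+d^2>2d^2$, a contradiction. If $H$ has two or more components, then \eqref{eq-core} gives $\xi(G)\geq2d^2$, again a contradiction. So $H$ is connected.

Apply Lemma \ref{lem-main} to $H$ twice, once for each way of naming the classes of $T$. If $H$ is not complete bipartite, then $T$ has a full vertex, and the two applications together show that $H$ is $d$-regular. If $H$ is complete bipartite, then it is either $K_{d,d}$, which is also $d$-regular, or of the form claimed.

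So suppose that $H$ is $d$-regular, with $m\geq d$ vertices in each part. Since $d\geq2$, \eqref{eq-core} gives
\[
\xi(G)\geq p+q-2m+dm\geq p+q+d(d-2)>2d^2.
\]
This contradiction proves Claim 2.

\medskip
By symmetry, assume that the parts of $H$ are $X_0\subseteq X$ and $Y_0\subseteq Y$, where $|X_0|>d$ and $|Y_0|=d$.

\medskip
\noindent\textbf{Claim 3.} Every vertex of $N(Y_0)$ has degree at most $d$ in $G$.

Suppose that $x\in X$ has degree at least $d+1$ and has a neighbor $y_0\in Y_0$. Let $u$ be the second vertex of a longest path of $T$, and let $v$ be its third vertex. All neighbors of $u$ other than $v$ are leaves, and there is at least one such leaf. Name the classes so that $u\in A$, and let $t\leq d+1$ be the degree of $u$ in $T$.

Since $|Y_0|=d$, the vertex $x$ has a neighbor outside $Y_0$. Map $u$ to $x$ and $v$ to $y_0$. Map the $t-1$ leaves adjacent to $u$ to other neighbors of $x$, using at least one vertex outside $Y_0$. At least $d-(t-1)$ vertices of $Y_0$ are still unused, so the other $d+1-t$ vertices of $B$ can be mapped into $Y_0$. Map the $d$ vertices of $A\setminus\{u\}$ into $X_0\setminus\{x\}$. All their neighbors in $T$ have been mapped into $Y_0$, so we obtain a copy of $T$. This contradiction proves Claim 3.

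\medskip
Let $G'=G-(Y_0\cup N(Y_0))$, and let $s$ be the number of its vertices in $X$. It has $q-d\geq d$ vertices in $Y$. By Claim 3,
\[
e(G)\leq d(p-s)+e(G').
\]
If $s\geq d$, then Lemma \ref{lem-half} gives $e(G')\leq d(s+q-d)-d^2$, and so $e(G)\leq d(p+q-2d)$. If $s<d$, then $e(G')\leq s(q-d)$, and so
\[
e(G)\leq dp+s(q-2d)\leq d(p+q-2d).
\]
In both cases $\xi(G)\geq2d^2$, a contradiction. This completes the proof.
\end{proof}

It remains to show that the bounds in Theorem \ref{thm-balanced} cannot be improved. The condition $p,q\geq2r-2$ is needed for every balanced tree. Indeed, if $q=2d-1$, then $K_{p,d}$ together with $d-1$ isolated vertices in $Y$ contains no copy of $T$, and it has $dp>d(p+q-2d)$ edges. For the other two bounds we use the following family, which extends the counterexample of Liu and Ning \cite{ln}.

\begin{prop}\label{prop-sharp}
Let $d=r-1\geq2$, $q\geq2d$ and $s\geq1$ be integers with $s(q-2d+1)<d$, and put $p=s(q-d)+d$. Then some bipartite graph with parts of sizes $p$ and $q$ has more than $d(p+q-2d)$ edges and contains no balanced double star of order $2r$. In particular, such graphs exist for

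(a) $p=(r-1)^2$ and $q=2r-2$, where $p+q=r^2-1$;

(b) $p=q=3r-5$;

(c) $p=\lfloor (r-2)/3\rfloor(r+1)+r-1$ and $q=2r$, whenever $r\geq5$.
\end{prop}

\begin{proof}
Put $m=q-d+1$. Let $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ be disjoint unions with
\[
|X_1|=d-s,\qquad |X_2|=sm,\qquad |Y_1|=d-1,\qquad |Y_2|=m.
\]
Then $|X|=p$ and $|Y|=q$. Add all edges between $X_1$ and $Y_2$, and all edges between $X_2$ and $Y_1$. Also add $m$ disjoint stars, each with its center in $Y_2$ and $s$ leaves in $X_2$.

Every vertex of $X_2\cup Y_2$ has degree $d$, and every edge has an end in $X_2\cup Y_2$. The balanced double star of order $2r$ has two adjacent vertices of degree $d+1$, so it is not a subgraph. The number of edges is
\[
dsm+(d-s)m=d(p+q-2d)+d-s(q-2d+1)>d(p+q-2d).
\]
For (a), take $q=2d$ and $s=d-1$. For (b), take $q=3d-2$ and $s=1$. For (c), take $q=2d+2$ and $s=\lfloor(d-1)/3\rfloor$.
\end{proof}

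Parts (a) and (b) show that the bounds $r^2$ and $3r-4$ in Theorem \ref{thm-balanced} are exact. Part (c) shows that a quadratic lower bound on $p+q$ is necessary even in the original range $p,q\geq2r$ of Conjecture \ref{conj-yz}.

\begin{thebibliography}{9}

\bibitem{bm} J. A. Bondy and U. S. R. Murty, \textit{Graph Theory}, Graduate Texts in Mathematics 244, Springer, 2008.

\bibitem{cpt} Y. Caro, B. Patk\'os and Zs. Tuza, Bipartite Tur\'an number of trees, preprint, 2025.

\bibitem{dt} G. A. Dirac and C. Thomassen, Graphs in which every finite path is contained in a circuit, \textit{Math. Ann.} 203 (1973), 65--75.

\bibitem{gv} Y. Guo and L. Volkmann, Tree-Ramsey numbers, \textit{Australas. J. Combin.} 11 (1995), 169--175.

\bibitem{grs} A. Gy\'arf\'as, C. C. Rousseau and R. H. Schelp, An extremal problem for paths in bipartite graphs, \textit{J. Graph Theory} 8 (1984), 83--95.

\bibitem{ho} T. Hasunuma and K. Ono, Connectivity keeping trees in 2-connected graphs, \textit{J. Graph Theory} 94 (2020), 20--29.

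\bibitem{hl} Y. Hong and Q. Liu, Mader's conjecture for graphs with small connectivity, \textit{J. Graph Theory} 101 (2022), 379--388.

\bibitem{ln} Q. Liu and B. Ning, Mader's conjecture on connectivity-keeping trees, arXiv:2612.25870, 2026.

\bibitem{yz} L.-T. Yuan and X.-D. Zhang, A variation of the Erd\H{o}s--S\'os conjecture in bipartite graphs, \textit{Graphs Combin.} 33 (2017), 503--526.

\end{thebibliography}

\end{document}
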